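\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\KP}{KP}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}
\newenvironment{spm}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\title{Canonical bases and pairings of monomials in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

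\begin{document}

\begin{abstract}
Antor found a formula for the standard bilinear form on monomials in a quantum group of type ADE, and recovered the canonical basis from it by the Gram--Schmidt procedure. We show that, in every finite type, a vector in a weight space of dimension $d$ can be converted between a PBW basis and the canonical basis with $d\,n^{O(1)}$ operations. Here $n$ bounds the height and the rank, and the exponent is absolute. The dependence on $d$ is optimal. In arbitrary symmetrizable type, pairings of monomials and their expansions in the canonical basis admit transforms that are linear in the number of monomials, and of cost $d\,2^{o(n)}$ for a monomial basis in fixed type. As an application, away from roots of unity, the dimensions of all simple modules in a block of the affine Hecke algebra of $\GL_n$ are computed in polynomial time per module.
\end{abstract}

\maketitle

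\section{Introduction}

\subsection*{Background}
Let $U^+$ be the positive part of the quantum group of a Cartan datum $(I,\cdot)$. Fix a weight $\bv\in\mathbb{N}[I]$ of height $|\bv|$ and put
\[
d=d_\bv:=\dim U^+_\bv,\qquad m=m_\bv:=|\bv|!\Big/\prod_{i\in I}\bv_i! .
\]
Thus $m$ is the number of words of weight $\bv$. Throughout, $n\ge2$ is an upper bound for $|\bv|$, $|I|$ and all $|i\cdot j|$.

In finite ADE type, Antor \cite{An} proved that the standard bilinear form is given on monomials by
\begin{equation}\label{eq:antor}
(E_{\mathbf i,\mathbf a},E_{\mathbf i',\mathbf a'})=v^{-\dim R_{\mathbf i,\mathbf a}-\dim R_{\mathbf i',\mathbf a'}}\frac{(1-v^{-2})^{-|\bv|}}{[\mathbf a]![\mathbf a']!}\sum_{w\in S_\bv}v^{2(l(w)+\dim R_{\mathbf i,\mathbf a}\cap{}^wR_{\mathbf i',\mathbf a'})},
\end{equation}
where $R_{\mathbf i,\mathbf a}$ is the space of quiver representations preserving a flag of type $(\mathbf i,\mathbf a)$. An earlier closed formula is due to Reineke \cite{Re}. Antor then factors the Gram matrix of a monomial basis as $\Psi=LDL^T$ with $L=QP$. The matrix $P$ expands the canonical basis in a PBW basis, and $Q$ expands the monomials in the canonical basis. Shoji and Zhou extended this method to the other finite types \cite{SZ1} and to quantum affine algebras \cite{SZ2}. Other algorithms are due to de Graaf \cite{dG} and Leclerc \cite{Le}.

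Antor's algorithm evaluates about $d^2$ sums of $\prod_i\bv_i!$ terms and then makes about $d^3$ further operations. The other methods also find a canonical basis element by elimination against those below it. We know of no earlier general bound that is subquadratic in $d$, even for one element.

\subsection*{The standard bilinear form and the canonical basis}
We show that these matrices can be applied to a vector without being written down, as in the fast Fourier transform. Say that a matrix has \emph{cost} $\Delta$ if it, and hence its transpose, can be applied to an arbitrary vector with $\Delta\,n^{O(1)}$ integer additions. All preprocessing is included, and the exponent does not depend on the Cartan datum. Section~\ref{sec:linear} has the precise definition, and Remark~\ref{rem:bits} converts it to bit operations.

\begin{theorem*}[Theorem~\ref{thm:finite}]
Let $U^+$ be of finite type, and choose any PBW basis.
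\begin{enumerate}
\item The matrices $P$ and $P^{-1}$ and the Gram matrix of the canonical basis have cost $d$.
\item The pairing of any two monomials, and the expansion of any monomial in the PBW basis and in the canonical basis, can be computed in time $d\,n^{O(1)}$.
\end{enumerate}
\end{theorem*}

In particular, the output $(P,Q)$ of Antor's algorithm is obtained in polynomial time per entry. The factor $d$ in (1) cannot be lowered, because it is the length of a vector. The remaining factor is small in comparison for large weight spaces. For $\bv=(1,2,\dots,k,\dots,2,1)$ in type A, for example, $n=k^2$ and $d\ge k!$.

Outside finite type we work with monomials directly. A word $\bj=i_1^{k_1}\cdots i_l^{k_l}$, written in maximal runs, defines the monomial $M_\bj=E_{i_1}^{(k_1)}\cdots E_{i_l}^{(k_l)}$. Every monomial is a scalar multiple of one of these. Those of the \emph{good} words of Section~\ref{sec:good} form a basis that is unitriangular to the canonical basis.

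\begin{theorem*}[Theorem~\ref{thm:general}]
Let $U^+$ be of arbitrary symmetrizable type. For a family of monomials of weight $\bv$, let $\Psi$ be its Gram matrix and let $Q$ expand it in the canonical basis.
\begin{enumerate}
\item For the family of all $M_\bj$, the matrices $\Psi$ and $Q$ have cost $m$.
\item Fix the Cartan datum and $\eta>0$. For the basis of good monomials, the matrices $\Psi$ and $Q$ have cost $O(d\,2^{\eta n})$.
\end{enumerate}
\end{theorem*}

Part (1) is again linear in the length of a vector. Part (2) is $d^{1+o(1)}$ whenever $d$ grows exponentially with the height, which is the typical situation in indefinite type. One would like cost $d$ in (2), and we do not prove this. In particular, in affine type we have no bound that is almost linear in $d$.

\subsection*{The algorithm}
In finite type, the sum \eqref{eq:antor} is replaced by a product over the $N$ positive roots. Let $B$ and $D$ be the matrices of the bar involution and of the bilinear form in a PBW basis. Proposition~\ref{prop:product} states that
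\[
\overline{B}^{\,T}=\Lambda D^{-1}R_NR_{N-1}\cdots R_1D,
\]
where $\Lambda$ is diagonal and $R_k$ moves the $k$-th PBW factor past the later ones. The main point is that, for a suitable order on the roots, each $R_k$ is built from polynomially many sparse matrices \emph{of size at most $d$}.

\begin{algorithm}\label{alg}
Input: an integer row vector $u$. Output: $uP$.
\begin{itemize}
\item[Step 1:] Choose the order on the roots from Section~\ref{sec:order} and set $x:=u$.
\item[Step 2:] Compute $\bar x(B-1)$ from the product formula and keep only the negative powers of $v$.
\item[Step 3:] Replace $x$ by $u$ plus this vector. Return to Step 2 unless $x$ is unchanged.
\end{itemize}
\end{algorithm}

We show that this stops after polynomially many rounds. The second theorem uses a different recursion, which runs over the tree of prefixes of words.

Several ingredients are known. The equation solved by Algorithm~\ref{alg} is the usual Kazhdan--Lusztig recursion \cite[24.2.1]{L1}. The product formula rests on the fact that the dual bar involution reverses products (see \cite{Le,BKM}), and it is analogous to Dyer's formula for $R$-polynomials \cite{Dy}. The statement about $\Psi$ in part (1) of the second theorem follows quickly from the quantum shuffle formula \cite{Ro,Le}, and we claim no novelty for it. Evaluation along a tree is the principle of Clausen's fast Fourier transform \cite{Cl}. The induction on powers of $E_i$ in Section~\ref{sec:general} is modelled on Kashiwara's construction of global bases \cite{K1}.

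\subsection*{Affine Hecke algebras}
For the affine Hecke algebra of $\GL_n$ away from roots of unity, \cite{An} obtains the dimensions of the simple modules from one sum over $S_n$ for each module. We obtain all dimensions in a block in polynomial time per module (Corollary~\ref{cor:hecke}). At roots of unity, we obtain the character of a simple module in polynomial time per weight of its block (Corollary~\ref{cor:unity}).

\section{Fast linear algebra}\label{sec:linear}
Put $\A=\Z[v,v^{-1}]$. Matrices act on row vectors. A quantity is \emph{polynomial} if it is at most $n^C$ for an absolute constant $C$.

Let $A$ be a matrix over $\A$ with at most $\Delta$ rows and columns, in whose entries the exponents of $v$ are polynomial. We say that $A$ has \emph{cost} $\Delta$ if, for each $s$, the map $x\mapsto xA$ on vectors with exponents in $[-s,s]$ is computed by a straight-line program of $\Delta(n+s)^{O(1)}$ integer additions and subtractions, and this program can be generated within the same time bound. Gram matrices are first multiplied by a common denominator.

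By $\A$-linearity it is enough to treat integer vectors $x$. Running the program backwards computes the transposed $\Z$-linear map \cite[Chapter 13]{BCS}, so $A^T$ also has cost $\Delta$.

We call a matrix with at most $\Delta$ rows and columns \emph{sparse} if its non-zero entries can be listed in time $\Delta n^{O(1)}$ and have the form $f/g$, where $f,g\in\A$ have polynomial exponents and bit length and $g$ is monic. A matrix is \emph{short} if it is given by a formula in sums and products with polynomially many occurrences of sparse matrices. The transpose of a short matrix is short.

\begin{lemma}\label{lem:short}
A short matrix with entries in $\A$ has cost $\Delta$.
\end{lemma}
\begin{proof}
The entries of every subformula have poles of polynomial order at $0$ and $\infty$. This bounds the exponents. It also shows that we may expand all entries in $\Z((v^{-1}))$ and truncate at polynomial precision. The truncated series have coefficients of polynomial bit length, so multiplication by one of them takes polynomially many additions. To apply a sum to a vector we apply both summands, and to apply a product we apply the factors in turn. Each occurrence of a sparse matrix is then used once.
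\end{proof}

Now take a free $\A$-module with a finite basis and an antilinear involution $x\mapsto\bar xB$. Assume that $B$ has diagonal entries $1$, and that there is a function $\ell$ from the index set to $\{0,\dots,h\}$ such that $B_{c,c'}=0$ for $c\ne c'$ unless $\ell(c')>\ell(c)$. By \cite[24.2.1]{L1} there is a unique matrix $P$ with invariant rows such that $P-1$ has entries in $v^{-1}\Z[v^{-1}]$. It is unitriangular in the same sense.

\begin{proposition}\label{prop:iteration}
If $h$ is polynomial and $B$ has cost $\Delta$, then $P$ and $P^{-1}$ have cost $\Delta$.
\end{proposition}
\begin{proof}
Let $\Theta(x)$ be the part of $\bar x(B-1)$ with negative exponents. The map $\Theta$ is additive and strictly raises $\ell$, so $\Theta^{h+1}=0$. Let $u$ be an integer vector and $x=uP$. Then $x-\bar x=\bar x(B-1)$, and the terms with negative exponents give $x-u=\Theta(x)$. Hence
\[
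uP=u+\Theta(u)+\dots+\Theta^h(u).
\]
This uses $B$ only $h$ times, and the exponents grow by a polynomial amount each time. Finally, $P^{-1}=\sum_{k=0}^h(1-P)^k$.
\end{proof}

\section{Quantum groups}
This section lists the known results that we use. We follow the conventions of \cite{L1} and write $v_\gamma=v^{\gamma\cdot\gamma/2}$. Since $U^+$ has no zero divisors, $d_\bu\le d_\bv$ whenever $\bu\le\bv$ coefficientwise.

\subsection{The canonical basis}
Define $\partial_i$ by $\partial_i1=0$ and $\partial_i(E_jx)=\delta_{ij}x+v^{i\cdot j}E_j\partial_ix$. The standard form satisfies $(E_ix,y)=(1-v_i^{-2})^{-1}(x,\partial_iy)$. Every $x\in U^+$ is uniquely a sum $\sum_kE_i^{(k)}p_{i,k}(x)$ with $p_{i,k}(x)\in\ker\partial_i$. By \cite[16.1]{L1},
\begin{equation}\label{eq:projector}
p_i:=p_{i,0}=\sum_{s\ge0}(-1)^sv_i^{s(s-1)/2}E_i^{(s)}\partial_i^s,\qquad p_{i,k}=v_i^{-k(k-1)/2}p_i\partial_i^k .
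\end{equation}
Let $\mathbf B$ be the canonical basis, $U^+_\A$ its $\A$-span and $\cL$ its $\Z[v^{-1}]$-span. For $b\in\mathbf B$, let $\varepsilon_i(b)$ be the largest $k$ with $b\in E_i^kU^+$. The following facts are in \cite[Chapters 14--18]{L1} and \cite{K1}.
\begin{itemize}
\item[(B1)] We have $\bar b=b$ and $(b,b')\in\delta_{b,b'}+v^{-1}\Z[[v^{-1}]]$. If $b\neq1$, then $\varepsilon_i(b)>0$ for some $i$.
\item[(B2)] The $b$ with $\varepsilon_i(b)\ge k$ span $E_i^kU^+$. There is a bijection $b\mapsto b^{[i]}$ from $\{\varepsilon_i=k\}$ to $\{\varepsilon_i=0\}$ such that $E_i^{(k)}b^{[i]}\equiv b$ modulo $E_i^{k+1}U^+$.
\item[(B3)] We have $\cL=\bigoplus_kE_i^{(k)}(\cL\cap\ker\partial_i)$. If $\varepsilon_i(b)=k$, then $b\equiv E_i^{(k)}p_i(b^{[i]})$ modulo $v^{-1}\cL$.
\end{itemize}
In particular, $p_{i,k}$ preserves $\cL$ and
\begin{equation}\label{eq:component}
p_{i,k}(b)\equiv\delta_{k,\varepsilon_i(b)}\,b^{[i]}\pmod{v^{-1}\cL}.
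\end{equation}

\subsection{PBW bases}
Suppose that the type is finite, with $\gamma\cdot\gamma=2$ for short roots. Reduced expressions of $w_0$ correspond to convex orders $\gamma_1<\dots<\gamma_N$ on the positive roots \cite{Pa}. The symmetries $T'_{i,-1}$ give root vectors $E_\gamma$, with $E_\gamma=E_i$ when $\gamma$ is the simple root $i$. The PBW basis of $U_\bv^+$ consists of the elements $E_\bc=E_{\gamma_1}^{(c_1)}\cdots E_{\gamma_N}^{(c_N)}$, where $\bc$ runs over the set $\KP(\bv)$ of Kostant partitions. This set can be listed in time $d\,n^{O(1)}$ by backtracking over the non-simple roots, because every choice of total weight at most $\bv$ extends by simple roots.
\begin{itemize}
\item[(P1)] The PBW basis is orthogonal, with $D_\bc:=(E_\bc,E_\bc)=\prod_k\prod_{s=1}^{c_k}(1-v_{\gamma_k}^{-2s})^{-1}$. It is a basis of $\cL$ and agrees with $\mathbf B$ modulo $v^{-1}\cL$ \cite[38.2]{L1}, \cite{Sa,L2}.
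\item[(P2)] A braid move changes only the corresponding consecutive factors of $E_\bc$. It does so by the transition matrix between the two PBW bases in rank two \cite[Chapters 39--40]{L1}.
\item[(P3)] For $\gamma<\delta$, the element $E_\delta E_\gamma-v^{\gamma\cdot\delta}E_\gamma E_\delta$ is a combination of PBW elements involving only roots strictly between $\gamma$ and $\delta$ \cite{LS}.
\item[(P4)] Suppose that $\beta=\gamma+\delta$ is a root, and that the pair $\gamma<\delta$ is \emph{minimal}: there are no roots $\gamma<\gamma'<\delta'<\delta$ with $\gamma'+\delta'=\beta$. Then the element in (P3) is $[p+1]E_\beta$, where $p$ is maximal such that $\delta-p\gamma$ is a root \cite[Theorem 4.2]{BKM}.
\item[(P5)] Define the antilinear map $\sigma$ by $(\sigma x,y)=\overline{(x,\bar y)}$. Then $\sigma(xy)=v^{-\wt x\cdot\wt y}\sigma(y)\sigma(x)$, and $\sigma$ fixes $(1-v_\gamma^{-2})E_\gamma$ \cite[Section 2]{BKM}.
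\end{itemize}

\section{A product formula in finite type}
In this section the type is finite and $\Delta=d$. We only consider weight spaces $U^+_\bu$ with $\bu\le\bv$, so all matrices have at most $d$ rows and columns.

\subsection{Multiplication by a generator}
\begin{lemma}\label{lem:braid}
The transition matrix between any two PBW bases is short. In any PBW basis, the matrix of right multiplication by $E_i$ is short.
\end{lemma}
\begin{proof}
We first connect two reduced expressions by polynomially many braid moves. Choose rational points $x_0,\dots,x_N$ in general position in the successive Weyl chambers of a reduced expression. Use the same $x_0$ and $x_N$ for both expressions. General position is the non-vanishing of polynomially many polynomials of bounded degree, so such points can be found in polynomial time.

Let $x$ move along the segment from $x_k$ to $x_{k+1}$. The polygonal path $x_0,x,x_{k+1},\dots,x_N$ crosses each root hyperplane once, so for general $x$ it spells a reduced expression. This expression changes, by a braid move, when $[x_0,x]$ passes through an intersection of root hyperplanes of codimension two. The triangle $x_0x_kx_{k+1}$ meets each such intersection at most once. Hence each of the two expressions is within $N^3$ moves of the one spelled by $[x_0,x_N]$.

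Next we show that the matrix of one move is sparse. By (P2) we may work in rank two and height at most $5n$, where there are polynomially many PBW elements. We tabulate the products $E_\gamma E_\bc$ by induction on the total height and then on $\gamma$. If no root in $\bc$ is smaller than $\gamma$, the product is already ordered. Otherwise (P3) rewrites it in terms of products that start with a smaller root vector. This takes polynomially many arithmetic steps, and the table gives the elements of the other PBW basis by repeated multiplication.

The entries obtained have polynomial size. Indeed, each is of the form $(x,E_\bc)/D_\bc$ with $x$ a product of root vectors. Up to quantum factorials, $x$ and $E_\bc$ are sums of $2^{O(n)}$ products of generators with coefficients $\pm v^k$. Up to a fixed factor, the pairing of two such products is a sum of at most $(5n)!$ powers of $v$. This proves the first assertion.

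For the second, pass to a convex order that ends with the simple root $i$. There right multiplication by $E_i$ has one non-zero entry in each row. Then pass back.
\end{proof}

\subsection{A convenient order}\label{sec:order}
In a component of type B, C or D, label the simple roots as $\alpha$ and $\epsilon_{k+1}-\epsilon_k$ ($k\geq1$), where $\alpha$ is $\epsilon_1$, $2\epsilon_1$ or $\epsilon_1+\epsilon_2$ respectively. Let $f_2$ be the coefficient of $\alpha$ and $f_1$ the coefficient of $\epsilon_2-\epsilon_1$. Both functions are zero on components of other types.

Choose a linear function $f_0$, with values in $\{0,\dots,N^2\}$ on the simple roots, such that $f_0/\hgt$ is injective on the positive roots. There are fewer than $N^2$ hyperplanes to avoid, so the values can be chosen one at a time. Put
\[
f=f_0-Kf_1-K^2f_2,
\]
and order the positive roots by increasing \emph{slope} $\mu(\gamma)=f(\gamma)/\hgt(\gamma)$. For a large enough polynomial integer $K$, this is the lexicographic order on $(-f_2/\hgt,-f_1/\hgt,f_0/\hgt)$. It is convex. In a component of type B, C or D, the roots involving $\alpha$ come first, then $\epsilon_2-\epsilon_1<\epsilon_3-\epsilon_1<\cdots$, and then the rest. We use this order from now on.

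\begin{lemma}\label{lem:rootvector}
Every $E_\beta$ is given by a formula in sums, products and scalar multiples with $O(n^2)$ occurrences of generators. The scalars are products of signs, powers of $v$ and inverses of quantum integers.
\end{lemma}
\begin{proof}
In an exceptional component the height of $\beta$ is bounded, so iterating (P4) gives a formula of bounded size.

Suppose that $\beta$ is the sum of the simple roots along a path with $k$ vertices. A product of these $k$ generators depends only on the orientation $o$ of the path that records the order of neighbouring generators. Call it $E_o$. A minimal pair for $\beta$ cuts the path at an edge, and has $p=0$. By (P4) and induction,
\[
E_\beta=\sum_o\Big(\prod_et_e(o_e)\Big)E_o ,
\]
where for each edge $e=\{i,j\}$ the two values of $t_e$ are $1$ and $-v^{i\cdot j}$. We can cut such a sum at the middle edge instead. It then becomes $tXY+t'YX$, where $X$ and $Y$ are the sums of the same kind for the two halves. The size of the resulting formula satisfies $s(k)\le4s(\lceil k/2\rceil)$, so $s(k)=O(k^2)$.

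The remaining roots have the form $\beta=\epsilon_i+\epsilon_j$ with $i\le j$, and it suffices to find a minimal pair consisting of two path roots. In type B take $\{\epsilon_i,\epsilon_j\}$. Any other decomposition has a summand not involving $\alpha$, which comes after both of these. In types C and D we may assume $i>1$, and we take $\{\epsilon_j+\epsilon_1,\ \epsilon_i-\epsilon_1\}$. The later summand of any decomposition is $\epsilon_i-\epsilon_k$ or $\epsilon_j-\epsilon_k$, and $\epsilon_i-\epsilon_1$ is the earliest of these.
\end{proof}

\subsection{Reversing a PBW element}
Let $U_{<k}$, $U_{\ge k}$ and $U_{>k}$ be the spans of the PBW elements involving only roots with indices in the given range. By (P3) they are subalgebras. Let $R_k$ be the matrix of the linear map
\[
x\,E_{\gamma_k}^{(a)}\,y\ \longmapsto\ x\,y\,E_{\gamma_k}^{(a)}\qquad(x\in U_{<k},\ y\in U_{>k})
\]
on $U^+_\bv$. Then $R:=R_N\cdots R_1$ sends $E_\bc$ to the reversed product $E_{\gamma_N}^{(c_N)}\cdots E_{\gamma_1}^{(c_1)}$. Let $B$ be the matrix of the bar involution. Let $D$ and $\Lambda$ be the diagonal matrices with entries $D_\bc$ and $v^{-\sum_{k<l}c_kc_l\,\gamma_k\cdot\gamma_l}$.

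\begin{proposition}\label{prop:product}
We have $\overline B^{\,T}=\Lambda D^{-1}R_N\cdots R_1D$, and every $R_k$ is short.
\end{proposition}
\begin{proof}
By (P1), the dual basis element $E_\bc^*=E_\bc/D_\bc$ is the ordered product of the elements
\[
v_{\gamma_k}^{-c_k(c_k-1)/2}\big((1-v_{\gamma_k}^{-2})E_{\gamma_k}\big)^{c_k}.
\]
By (P5), each of these is fixed by $\sigma$, and $\sigma$ has matrix $\Lambda D^{-1}RD$ in the dual basis. The formula follows because $\overline{B_{\bc,\bc'}}=\overline{(\overline{E_\bc},E^*_{\bc'})}=(E_\bc,\sigma E^*_{\bc'})$.

Let $J$ be the right ideal generated by the elements of positive height in $U_{<k}$. It is spanned by the $E_\bc$ that do not lie in $U_{\ge k}$. Hence $U_{\ge k}\cong U^+/J$ is a right $U^+$-module. Write $y\star z$ for this action, and note that $y\star z=yz$ for $z\in U_{\ge k}$. Since $U^+=U_{<k}\otimes U_{\ge k}$, we get a right action $\rho_k$ of $U^+$ on itself:
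\[
(xy)\rho_k(z)=x\,(y\star z)\qquad(x\in U_{<k},\ y\in U_{\ge k}).
\]
Here $\rho_1$ is ordinary right multiplication.

Let $\pi_s$ be the coordinate projection onto the $E_\bc$ whose factor in $U_{<k}$ has height $s$. We have $xyE_i\in x(y\star E_i)+xJ$. For homogeneous $x$, the terms in $xJ$ have a factor in $U_{<k}$ of greater height than $x$. Therefore
\begin{equation}\label{eq:graded}
\rho_k(E_i)=\sum_{s=0}^n\pi_s\,\rho_1(E_i)\,\pi_s .
\end{equation}
This is short by Lemma~\ref{lem:braid}. Since $\rho_k$ is an action, $\rho_k(E_{\gamma_k})$ is short by Lemma~\ref{lem:rootvector}.

Finally, let $\theta_a$ delete the $k$-th factor of $E_\bc$ if $c_k=a$, and send $E_\bc$ to zero otherwise. Then
\begin{equation}\label{eq:Rk}
R_k=\sum_{a=0}^n\frac{1}{[a]_{\gamma_k}!}\,\theta_a\,\rho_k(E_{\gamma_k})^a .
\end{equation}
In each summand the weight first drops to $\bv-a\gamma_k$ and then rises to $\bv$, one generator at a time. So every intermediate weight is at most $\bv$, and $R_k$ is short.
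\end{proof}

\begin{lemma}\label{lem:level}
There is a function $\ell:\KP(\bv)\to\mathbb N$ with polynomial values such that $B_{\bc,\bc'}=0$ for $\bc\ne\bc'$ unless $\ell(\bc')>\ell(\bc)$. Moreover $B_{\bc,\bc}=1$.
\end{lemma}
\begin{proof}
For a multiset of roots put $H=\sum_\beta\hgt(\beta)\mu(\beta)^2$. A correction term in (P3) replaces $\{\gamma,\delta\}$ by a multiset of roots $\beta$ with the same sum and with $\mu(\gamma)<\mu(\beta)<\mu(\delta)$. The sums of $\hgt$ and of $\hgt\cdot\mu=f$ do not change. So the change in $H$ is
\[
\sum_\beta\hgt(\beta)\big(\mu(\beta)-\mu(\gamma)\big)\big(\mu(\beta)-\mu(\delta)\big)\le-n^{-4},
\]
because distinct slopes of roots of height at most $n$ differ by at least $n^{-2}$.

Put $\ell=\lfloor n^4H\rfloor$. Its values are polynomial because those of $f$ are. Straightening the reversed product with (P3) gives $\Lambda_\bc^{-1}E_\bc$ plus terms with smaller $\ell$. The lemma now follows from Proposition~\ref{prop:product}.
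\end{proof}

\begin{theorem}\label{thm:finite}
For every finite type and every reduced expression of $w_0$, the matrices $P$, $P^{-1}$ and $\Omega=PDP^T$ have cost $d$. The pairing of two monomials of weight $\bv$, and the expansions of such a monomial in the PBW basis and in the canonical basis, can be computed in time $d\,n^{O(1)}$.
\end{theorem}
\begin{proof}
For the order of Section~\ref{sec:order}, the matrix $\overline B$ is short and has entries in $\A$. So $\overline B$, and hence $B$, has cost $d$ by Lemma~\ref{lem:short}. Lemma~\ref{lem:level} and Proposition~\ref{prop:iteration} give the claim for $P^{\pm1}$.

For another order, $P$ is multiplied by the short matrix of Lemma~\ref{lem:braid} and its rows are relabelled. By (P1), the matrix of each braid move is a permutation matrix modulo $v^{-1}$, and the relabelling is the product of these permutations. The claim for $\Omega$ follows by transposition.

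The PBW coordinates of a monomial form a short matrix with one row, by Lemma~\ref{lem:braid}. Applying $P^{-1}$ gives its canonical coordinates. The pairing of two vectors with PBW coordinates $x$ and $y$ is $\sum_\bc x_\bc y_\bc D_\bc$.
\end{proof}

\begin{remark}
In a fixed simply-laced type the count is small. Given the rank two tables, $\rho_1(E_i)$ takes $O(dn)$ operations in $\mathbb Q(v)$, and \eqref{eq:graded} takes $O(dn^2)$. Evaluated by Horner's rule, \eqref{eq:Rk} takes $O(dn^3)$. The function $H$ has bounded denominators, so it takes $O(n)$ values. One canonical basis element therefore needs $O(dn^4)$ operations. In type $E_8$, the dimension $d$ can grow like $n^{112}$.
\end{remark}

\section{Arbitrary symmetrizable type}\label{sec:general}

\subsection{Good words}\label{sec:good}
For a word $\bj=j_1\cdots j_h$ put $E_\bj=E_{j_1}\cdots E_{j_h}$. If $\bj=i_1^{k_1}\cdots i_l^{k_l}$ in maximal runs, define the operators
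\[
A_\bj=E_{i_1}^{(k_1)}p_{i_1}\cdots E_{i_l}^{(k_l)}p_{i_l},\qquad C_\bj=p_{i_l,k_l}\cdots p_{i_1,k_1}.
\]
Both preserve $\cL$ by (B3). Fix a total order on $I$. The \emph{good word} of $b\in\mathbf B$ is empty for $b=1$, and is otherwise
\[
\bj(b)=i^{\varepsilon_i(b)}\,\bj(b^{[i]}),\qquad\text{where $i$ is minimal with }\varepsilon_i(b)>0 .
\]
This is a form of the string parametrisation \cite{K2}. A word is good if and only if it is the good word of the crystal element $\tilde f_{j_1}\cdots\tilde f_{j_h}1$. This can be tested in polynomial time in the tensor product of elementary crystals of \cite{K2}. Put $a_b=A_{\bj(b)}(1)$. By (B3), \eqref{eq:component} and induction, for $b$ and $b'$ of the same weight,
\begin{equation}\label{eq:leading}
a_b\in b+v^{-1}\cL,\qquad C_{\bj(b)}(b')\in\delta_{b,b'}+v^{-1}\Z[v^{-1}].
\end{equation}

We order the words of a given weight by the first position at which they differ. A letter that repeats its predecessor counts as smallest, and the other letters are compared in $I$.

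\begin{lemma}\label{lem:good}
For an initial segment $\mathcal I$ of this order, the span of the $E_\bj$ with $\bj\in\mathcal I$ has three bases
\[
\{b\},\qquad\{M_{\bj(b)}\},\qquad\{a_b\}\qquad(\bj(b)\in\mathcal I),
\]
related by unitriangular matrices. Every prefix of a good word is good.
\end{lemma}
\begin{proof}
Write $\bj(b)=i^k\bj(b^{[i]})$. A word $\bj\le\bj(b)$ starts with a letter smaller than $i$, or starts with $i^{k+1}$, or equals $i^k\bj'$ with $\bj'\le\bj(b^{[i]})$. In the first two cases $b$ does not occur in $E_\bj$, by (B2). Also by (B2), the coefficient of $b$ in $E_i^{(k)}z$ is the coefficient of $b^{[i]}$ in $z$. By induction, $b$ does not occur in $E_\bj$ for $\bj<\bj(b)$, and it has coefficient $1$ in $M_{\bj(b)}$. This proves the claim for the first two bases.

The image of $1-p_i$ lies in $E_iU^+$. So for $\bp=i_1^{k_1}\cdots i_l^{k_l}$ and any $z$,
\begin{equation}\label{eq:difference}
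A_\bp(z)-M_\bp z\ \in\ \sum_{s=1}^lE_{i_1}^{k_1}\cdots E_{i_{s-1}}^{k_{s-1}}E_{i_s}^{k_s+1}U^+ .
\end{equation}
The words on the right are smaller than every word whose first runs are those of $\bp$. This proves the claim for the $a_b$.

It follows that $\bj$ is good if and only if $E_\bj$ is not a combination of smaller words. If a prefix is such a combination, then so is the whole word.
\end{proof}

\subsection{Reduction to one operator}
Put $\langle x,\bj\rangle=\partial_{j_h}\cdots\partial_{j_1}x$. This equals $(x,E_\bj)$ up to a factor that depends only on the weight, and it lies in $\A$ for $x\in U^+_\A$. The definition of $\partial_i$ gives the shuffle formulas
\begin{equation}\label{eq:shuffle}
\langle\partial_ix,\bj\rangle=\langle x,i\bj\rangle,\qquad
\langle E_ix,\bj\rangle=\sum_{k:\,j_k=i}v^{i\cdot(j_1+\dots+j_{k-1})}\langle x,j_1\cdots\widehat{j_k}\cdots j_h\rangle .
\end{equation}
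We store $x\in U^+_\A$ through some of the polynomials $\langle x,\bj\rangle$. The two parts of the theorem use two different choices. Suppose that applying $E_i$ or $\partial_i$ between weights at most $\bu$ takes $\Delta(\bu)$ additions, up to a factor polynomial in $n$ and in the range of exponents. By \eqref{eq:projector}, the same holds for $E_i^{(k)}$ and $p_{i,k}$. Exact division by a quantum factorial causes no difficulty, since it is monic.

\begin{lemma}\label{lem:tree}
Let $\mathcal S$ be a set of words of weight $\bv$. Up to such a factor, the four maps
\[
u\mapsto\sum_{\bj\in\mathcal S}u_\bj M_\bj,\qquad u\mapsto\sum_{\bj\in\mathcal S}u_\bj A_\bj(1),\qquad x\mapsto(\langle x,\bj\rangle)_{\bj\in\mathcal S},\qquad x\mapsto(C_\bj x)_{\bj\in\mathcal S}
\]
take $\sum_\bp\Delta(\bv-\wt\bp)$ additions, where $\bp$ runs over the prefixes of words in $\mathcal S$.
\end{lemma}
\begin{proof}
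For the first two maps, group the words by their first run $i^k$, evaluate the inner sums recursively, and apply $E_i^{(k)}$ or $E_i^{(k)}p_i$. For the last two, apply $\partial_i^k$ or $p_{i,k}$ first and then recurse. Each prefix is visited at most once.
\end{proof}

For $x\in U^+_\A$, let $\Pi(x)$ be the unique bar invariant element of $U^+_\A$ with $x-\Pi(x)\in v^{-1}\cL$. In canonical coordinates, $\Pi$ discards the negative powers of $v$ and replaces $v^s$ by $v^s+v^{-s}$ for $s>0$. So $\Pi$ is additive, preserves each $v^s\cL$, and is explicit in weight zero.

We need two bounds on exponents. First, (B3) and the product rule for divided powers give
\begin{equation}\label{eq:degree}
E_i^{(k)}\cL\subset v^{n^3}\cL
\end{equation}
in heights at most $n$. Hence $M_\bj$ and $E_\bj$ lie in $v^{n^4}\cL$. Second, $\langle b,\bj\rangle$ has polynomial exponents. The upper bound follows from (B1). The lower bound follows from the identity
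\[
\overline{\langle\bar x,j_1\cdots j_h\rangle}=v^{-\sum_{k<l}j_k\cdot j_l}\langle x,j_h\cdots j_1\rangle,
\]
which is a consequence of \eqref{eq:shuffle}. Thus, for $x\in v^s\cL$, the stored values of $\Pi(x)$ have exponents of absolute value at most $s+n^{O(1)}$.

\begin{lemma}\label{lem:reduce}
For an integer vector $u$, the canonical coordinates of $x=\sum u_\bj M_\bj$ are obtained by polynomially many applications of $\Pi$ and of the maps in Lemma~\ref{lem:tree}.
\end{lemma}
\begin{proof}
The element $x$ is bar invariant and lies in $v^s\cL$ for $s=n^4$. By \eqref{eq:leading}, the coefficient $t_b$ of $v^sb$ in $x$ is the coefficient of $v^s$ in $C_{\bj(b)}x$. Also by \eqref{eq:leading}, $\sum t_bb=\Pi(\sum t_ba_b)$. If $s>0$, subtract $(v^s+v^{-s})\sum t_bb$ from $x$ and repeat with $s-1$.
\end{proof}

\subsection{All monomials}
Here we store $\langle x,\bj\rangle$ for every word $\bj$. By \eqref{eq:shuffle} we can take $\Delta(\bu)=m_\bu$. Counting words with a marked prefix gives
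\begin{equation}\label{eq:count}
\sum_\bp m_{\bv-\wt\bp}=(|\bv|+1)\,m_\bv .
\end{equation}

\begin{proposition}\label{prop:words}
On elements of weight $\bv$ whose canonical coordinates have polynomial exponents, $\Pi$ can be computed with $m\,n^{O(1)}$ additions.
\end{proposition}
\begin{proof}
Let $z\in v^s\cL$ have non-zero weight, with $s\ge0$. By (B1) and \eqref{eq:component}, the product $p=\prod_{j\in I}p_j$ maps $\cL$ into $v^{-1}\cL$ in this weight. Writing $z-p^{s+1}z$ as a telescoping sum, we obtain a \emph{splitting}
\[
z\equiv\sum_jz_j\pmod{v^{-1}\cL},\qquad z_j\in E_jU^+\cap v^s\cL .
\]
So it suffices to compute $\Pi(x)$ for $x\in E_iU^+$. Start with $y=0$. For $k=1,2,\dots$, up to the multiplicity of $i$ in the weight of $x$, do the following.
\begin{enumerate}
\item Compute $z=p_{i,k}(x-y)$.
\item If $z$ has weight zero, put $y'=\Pi(z)$. Otherwise split $z$ and compute $y'=\sum_{j\ne i}\Pi(z_j)$ recursively.
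\item Add $E_i^{(k)}y'$ to $y$.
\end{enumerate}
The element $y$ remains bar invariant. Step (3) does not change $p_{i,l}(x-y)$ for $l<k$. It changes $p_{i,k}(x-y)$ to $p_i(z-y')$. This lies in $v^{-1}\cL$, because $z-y'\in E_iU^++v^{-1}\cL$. At the end all components of $x-y$ lie in $v^{-1}\cL$, so $y=\Pi(x)$ by (B3).

A recursive call is determined by its letter $i$ and by the sequence of runs removed on the way to it. Since step (2) omits $j=i$, consecutive runs have different letters. The sequence is therefore determined by its concatenation $\bp$. By \eqref{eq:count}, the total number of additions is $m\,n^{O(1)}$, provided that all exponents stay polynomial.

Within one call, only step (3) can leave $v^s\cL$, and it is performed at most $n$ times. The depth of the recursion is at most $n$. By \eqref{eq:degree}, an input in $v^s\cL$ thus produces only elements of $v^{s+n^5}\cL$. This bounds the lengths of the splittings and the exponents of all values of $\Pi$. Every other element is obtained from the input of its call and from values of $\Pi$ by polynomially many operators $E_j^{(k)}$ and $p_{j,k}$. So its exponents grow by a polynomial amount at each level of the recursion.
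\end{proof}

\subsection{A monomial basis}
Now fix the Cartan datum and an integer $t\geq1$. Take $n=|\bv|$ and put $\lambda=\lceil n/t\rceil$. We write $X\lesssim Y$ if $X\le2^{c\lambda+o(n)}Y$. Here $c$ depends only on the Cartan datum, while the term $o(n)$ may also depend on $t$.

\begin{lemma}\label{lem:growth}
For fixed $k$ and $|\bu|\le n$ we have $\sum_{\bu_1+\dots+\bu_k=\bu}d_{\bu_1}\cdots d_{\bu_k}\le2^{o(n)}d_\bu$.
\end{lemma}
\begin{proof}
By induction we may assume $k=2$. By \cite[33.1]{L1} and the PBW theorem, $d_\bu$ is the number of commutative monomials of weight $\bu$ in a homogeneous basis of the positive part of the Kac--Moody algebra. The left side counts such monomials together with a divisor.

Fix $K$. The number $N_K$ of variables of height at most $K$ is finite, and the other variables occur with total degree at most $n/K$. So a monomial has at most $(n+1)^{N_K}2^{n/K}$ divisors. Since $K$ is arbitrary, this is $2^{o(n)}$.
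\end{proof}

We store $\langle x,\bj_1\cdots\bj_t\rangle$ only for tuples $(\bj_1,\dots,\bj_t)$ of good words of length at most $\lambda$, possibly empty. These values determine $x$, because good words span each weight space.

\begin{lemma}\label{lem:blocks}
With this choice we can take $\Delta(\bu)\lesssim d_\bu$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:growth}, the number of $t$-tuples of good words of total weight $\bu$ is $\lesssim d_\bu$. We tabulate the expansion in good words of every word of length at most $\lambda+1$. This is linear algebra with Gram matrices of size $2^{O(\lambda)}$, and takes time $2^{O(\lambda)}$. By Lemma~\ref{lem:good}, the only denominators are products of quantum factorials.

To apply $E_i$, use \eqref{eq:shuffle} and expand the one block from which a letter was deleted.

To apply $\partial_i$, expand $i\bj_1$. We may then need values of $x$ on tuples whose first block has length $\lambda+1$. Let $\mathcal T_k$ be the set of tuples of good words, with the weight of $x$, in which block $k$ has length $\lambda+1$, the earlier blocks have length $\lambda$, and the later blocks have length at most $\lambda$. The set $\mathcal T_t$ is empty because $t\lambda\ge n$. For a tuple in $\mathcal T_k$, move the last letter of block $k$ to the front of block $k+1$ and expand these two blocks. This expresses its value through $2^{O(\lambda)}$ values that are stored or belong to $\mathcal T_{k+1}$. We can therefore compute the values on $\mathcal T_{t-1},\dots,\mathcal T_1$ in turn, and the costs of these stages add.
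\end{proof}

Prefixes of good words are good. So the good words can be listed letter by letter, and Lemmas~\ref{lem:growth} and~\ref{lem:blocks} show that, for the good words of weight $\bu$, the sum in Lemma~\ref{lem:tree} is $\lesssim d_\bu$.

\begin{proposition}\label{prop:basis}
On elements of weight $\bv$ whose canonical coordinates have polynomial exponents, $\Pi$ can be computed with $\lesssim d$ additions.
\end{proposition}
\begin{proof}
Define the \emph{head} of a good word to be its shortest prefix that consists of whole runs and has length at least $\lambda$. If the word is shorter than $\lambda$, its head is the whole word. There are at most $n|I|^\lambda$ heads, and the good words with a given head are consecutive in our order. If $\bj(b)$ has head $\bp$, then $\bj(b)=\bp\,\bj(b')$ for some $b'\in\mathbf B$, and $a_b=A_\bp(a_{b'})$.

By \eqref{eq:leading} and Lemma~\ref{lem:good}, the $a_b$ form a basis of $\cL$. An element of $v^s\cL$ can be expanded in this basis modulo $v^{-1}\cL$ in $s+1$ rounds. In each round we read the leading coefficients with the $C_{\bj(b)}$ and subtract the corresponding combination of the $a_b$.

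To compute $\Pi(x)$ in non-zero weight, start with $y=0$ and treat the heads $\bp$ in decreasing order.
\begin{enumerate}
\item Write $x-y\equiv\sum u_ba_b$ modulo $v^{-1}\cL$, with $u_b\in\Z[v]$.
\item Form $z=\sum u_ba_{b'}$, summing over the $b$ with head $\bp$, and compute $\Pi(z)$ recursively.
\item Add $M_\bp\Pi(z)$ to $y$.
\end{enumerate}
The added element is bar invariant, and it equals
\[
A_\bp(z)+A_\bp(\Pi(z)-z)+(M_\bp-A_\bp)\Pi(z).
\]
The first term is the part of $\sum u_ba_b$ with head $\bp$. The second lies in $v^{-1}\cL$. By \eqref{eq:difference} and Lemma~\ref{lem:good}, the third involves only $a_b$ with smaller heads. So once a head has been treated, its coefficients in $x-y$ stay in $v^{-1}\Z[v^{-1}]$. At the end $y=\Pi(x)$.

The recursion has depth at most $t$. By \eqref{eq:degree}, and as in Proposition~\ref{prop:words}, all exponents are at most $|I|^{O(\lambda)}n^{O(1)}$. Hence a call in weight $\bu$ takes $\lesssim d_\bu$ additions, not counting its recursive calls. A call at depth $k\le t$ is indexed by a sequence of $k$ heads, each of which is a good word. The total is therefore
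\[
\lesssim\ \sum_{k=0}^t\ \sum_{\bu_0+\dots+\bu_k=\bv}d_{\bu_0}\cdots d_{\bu_k}\ \lesssim\ d
\]
by Lemma~\ref{lem:growth}.
\end{proof}

\begin{theorem}\label{thm:general}
For a set $\mathcal S$ of words of weight $\bv$, let $\Psi=((M_\bj,M_{\bj'}))_{\bj,\bj'\in\mathcal S}$, and define $Q=(q_{\bj,b})$ by $M_\bj=\sum_bq_{\bj,b}\,b$.
\begin{enumerate}
\item If $\mathcal S$ is the set of all words, then $\Psi$ and $Q$ have cost $m$.
\item Fix the Cartan datum and $\eta>0$. If $\mathcal S$ is the set of good words, then $\Psi$ and $Q$ have cost $O(d\,2^{\eta n})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Up to an explicit diagonal matrix, $\Psi$ is the composite of the first and third maps in Lemma~\ref{lem:tree}. For $Q$ we use Lemma~\ref{lem:reduce}. Part (1) now follows from \eqref{eq:count} and Proposition~\ref{prop:words}. Part (2) follows from Proposition~\ref{prop:basis} and the paragraph before it, on choosing $t>c/\eta$.
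\end{proof}

\begin{remark}\label{rem:bits}
Our programs use only additions and subtractions, so they can be run modulo any power of $2$. Hence, for inputs of polynomial bit length, the same bounds hold for bit operations, as soon as the coefficients of the matrix have polynomial bit length.

In Theorem~\ref{thm:finite} this holds because only polynomially many sparse matrices are applied in succession. For $\Psi$ it follows from \eqref{eq:shuffle}. For $Q$ in symmetric type, positivity \cite[14.4.13]{L1} bounds $q_{\bj,b}^2$ coefficientwise by $(M_\bj,M_\bj)$. In general, by \cite[Chapters 12--14]{L1}, the coefficients of $q_{\bj,b}$ are traces of automorphisms of finite order on multiplicity spaces for a symmetric datum of polynomial size. So they are bounded by the symmetric case.
\end{remark}

\section{An example in type A}
Take type $A_2$ and $\bv=(2,2)$, with the order $\alpha_1<\alpha_1+\alpha_2<\alpha_2$. The middle root vector is $E_{12}=E_2E_1-v^{-1}E_1E_2$, and we have $E_{12}E_1=vE_1E_{12}$ and $E_2E_{12}=vE_{12}E_2$. List the Kostant partitions as $(2,0,2)$, $(1,1,1)$, $(0,2,0)$. Then $R_3=1$,
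\[
R_2=\begin{spm}1&0&0\\0&v&0\\0&0&1\end{spm},\qquad
R_1=\begin{spm}v^{-4}&v^{-1}&1\\0&1&v+v^{-1}\\0&0&1\end{spm},\qquad
\Lambda=\begin{spm}v^4&0&0\\0&v^{-1}&0\\0&0&1\end{spm}.
\]
Proposition~\ref{prop:product} gives
\[
B=\begin{pmatrix}1&0&0\\ v^{-3}+v^{-1}-v-v^3&1&0\\ v^{-4}-v^{-2}-1+v^2&v^{-1}-v&1\end{pmatrix}.
\]
Starting from $u=(0,0,1)$, the iteration in Algorithm~\ref{alg} produces
\[
(v^{-4}-v^{-2},\,v^{-1},\,1),\qquad\text{then}\qquad(v^{-4},\,v^{-1},\,1),
\]
and stops. This is the last row of the matrix $P$ computed in \cite[Section 5]{An}.

\section{Applications to affine Hecke algebras}
Let $\mathcal H$ be the affine Hecke algebra of $\GL_n$ over $\mathbb C$ with parameter $q_0$. Suppose first that $q_0$ is not a root of unity, and fix a central character. It determines a disjoint union of equioriented quivers of type A and a weight $\bv$ of height $n$. The simple modules $L_\bc$ and the standard modules $S_\bc$ are indexed by $\KP(\bv)$. For a reduced expression adapted to the quiver, we have
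\[
[S_\bc:L_{\bc'}]=P_{\bc',\bc}(1);
\]
see \cite[Chapter 8]{CG} and \cite[Section 6]{An}.

\begin{corollary}\label{cor:hecke}
The dimensions of all $d$ simple modules with this central character can be computed in total time $d\,n^{O(1)}$. The same bound holds for all composition multiplicities of one standard module, and for the expansion of one simple module in standard modules.
\end{corollary}
\begin{proof}
The module $S_\bc$ has the same composition factors as a module induced from a one-dimensional module of a parabolic subalgebra, whose block sizes are the heights of the parts of $\bc$ \cite{Ze,Ar}. Thus $\dim S_\bc=n!/\prod_k(\hgt(\gamma_k)!)^{c_k}$. As row vectors,
\[
(\dim L_\bc)_\bc=(\dim S_\bc)_\bc\,P(1)^{-1}.
\]
So the first claim needs one application of Theorem~\ref{thm:finite}. The other two concern a column of $P$ and a column of $P^{-1}$, and follow by transposition.
\end{proof}

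Now let $q_0$ have order $e\ge2$, and consider a central character whose eigenvalues are powers of $q_0$. Their multiplicities form a weight $\bv$ of type $A^{(1)}_{e-1}$, and the weights of the block are the $m$ words of weight $\bv$. By Ariki's theorem \cite{Ar}, the simple modules $L_b$ are indexed by the canonical basis of $U^+_\bv$. The generalised $\bj$-weight space of $L_b$ has dimension equal to the coefficient of $b$ in $E_\bj$ at $v=1$.

\begin{corollary}\label{cor:unity}
The formal character of any $L_b$ can be computed in time $m\,n^{O(1)}$. So can the list of the dimensions of all $L_b$.
\end{corollary}
\begin{proof}
Restrict the Cartan datum to the support of $\bv$. At $v=1$ we have $E_\bj=k_1!\cdots k_l!\,M_\bj$, where the $k_s$ are the lengths of the runs of $\bj$. So the character is a rescaled column of $Q(1)$, and the list of dimensions is $uQ(1)$ with $u_\bj=k_1!\cdots k_l!$. Both are given by Theorem~\ref{thm:general}(1).
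\end{proof}

\begin{thebibliography}{BKM}
\bibitem[An]{An} J.~Antor, \emph{Canonical bases via pairing monomials}, arXiv:2308.16254.
\bibitem[Ar]{Ar} S.~Ariki, \emph{On the decomposition numbers of the Hecke algebra of $G(m,1,n)$}, J. Math. Kyoto Univ. 36 (1996).
\bibitem[BKM]{BKM} J.~Brundan, A.~Kleshchev and P.~McNamara, \emph{Homological properties of finite-type Khovanov--Lauda--Rouquier algebras}, Duke Math. J. 163 (2014).
\bibitem[BCS]{BCS} P.~B\"urgisser, M.~Clausen and M.~A.~Shokrollahi, \emph{Algebraic complexity theory}, Springer, 1997.
\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem[Cl]{Cl} M.~Clausen, \emph{Fast generalized Fourier transforms}, Theoret. Comput. Sci. 67 (1989).
\bibitem[dG]{dG} W.~de Graaf, \emph{Constructing canonical bases of quantized enveloping algebras}, Experiment. Math. 11 (2002).
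\bibitem[Dy]{Dy} M.~Dyer, \emph{Hecke algebras and shellings of Bruhat intervals}, Compositio Math. 89 (1993).
\bibitem[K1]{K1} M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. 63 (1991).
\bibitem[K2]{K2} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. 71 (1993).
\bibitem[Le]{Le} B.~Leclerc, \emph{Dual canonical bases, quantum shuffles and $q$-characters}, Math. Z. 246 (2004).
\bibitem[LS]{LS} S.~Levendorskii and Y.~Soibelman, \emph{Algebras of functions on compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys. 139 (1991).
\bibitem[L1]{L1} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[L2]{L2} G.~Lusztig, \emph{Braid group action and canonical bases}, Adv. Math. 122 (1996).
\bibitem[Pa]{Pa} P.~Papi, \emph{A characterization of a special ordering in a root system}, Proc. Amer. Math. Soc. 120 (1994).
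\bibitem[Re]{Re} M.~Reineke, \emph{Monomials in canonical bases of quantum groups and quadratic forms}, J. Pure Appl. Algebra 157 (2001).
\bibitem[Ro]{Ro} M.~Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. 133 (1998).
\bibitem[Sa]{Sa} Y.~Saito, \emph{PBW basis of quantized universal enveloping algebras}, Publ. Res. Inst. Math. Sci. 30 (1994).
\bibitem[SZ1]{SZ1} T.~Shoji and Z.~Zhou, \emph{Algorithm for computing canonical bases and foldings of quantum groups}, arXiv:2506.00793.
\bibitem[SZ2]{SZ2} T.~Shoji and Z.~Zhou, \emph{Monomial bases and canonical bases for quantum affine algebras}, arXiv:2605.14247.
\bibitem[Ze]{Ze} A.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).
\end{thebibliography}

\end{document}
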